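\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the FPTAS for \#BIS\\ with Degree Bounds on One Side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Lu proved that the independent sets of a bipartite graph can be counted by a deterministic fully polynomial-time approximation scheme (FPTAS) when all degrees on one side are at most $5$. We give a short, self-contained proof. The algorithm runs Weitz's recursion on a budget that each call divides equally among its children. The analysis is one induction and one inequality. It treats small and large degrees alike, and it replaces all numerical maximization by the fact that $4^4>3^5$. With only its constants changed, the proof covers the hard-core model up to the uniqueness threshold.
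\end{abstract}

\section{Introduction}

The problem \#BIS asks for the number of independent sets of a bipartite graph. Many counting problems are equivalent to it under approximation-preserving reductions~\cite{DGGJ04}, and it is open whether it can be approximated in polynomial time.

For general graphs, the maximum degree determines the complexity. Weitz~\cite{Weitz06} gave an FPTAS for maximum degree $5$, and Sly~\cite{Sly10} proved hardness for maximum degree $6$. For bipartite graphs, maximum degree $6$ already captures all of \#BIS~\cite{Cai16}. Liu and Lu~\cite{LL15} discovered that in a bipartite graph Weitz's degree bound is needed on one side only.

Their proof measures the depth of the recursion by rounded logarithms to base $45$. To bound the rate of correlation decay, it separates the branching degrees below $45$ from the others, symmetrizes over the first group, and estimates the second group separately. Five cases remain, four of which are settled by locating the maximum of a transcendental function numerically. A further estimate handles a root of degree $5$.

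\subsection*{Our Results}

We prove the theorem of Liu and Lu (Theorem~\ref{thm:main}) without any of these steps. We keep their idea of analyzing two layers of the recursion at once. We also keep their measure of error: the relative error in $\ln(1+R)$, where $R$ is the likelihood ratio of a vertex, is the same as their potential $\ln\ln(1+R)$. The simplification comes from three changes.

\begin{itemize}
\item \emph{One inequality replaces the case analysis.} After adding a Lagrange multiplier term, the bound on the decay rate separates into two functions of one variable. One has its maximum exactly where the other has its minimum, and the two extreme values have an explicit ratio (Claim~\ref{claim:rate}).
\item \emph{A shared budget replaces the depth.} A call with budget $B$ and $d$ children passes $B/d$ to each child. The running time is then polynomial by construction, and all degrees are covered by one application of Bernoulli's inequality.
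\item \emph{The count is telescoped over the unbounded side.} Every vertex of the bounded side has then lost a neighbor by the time it is visited, so degree $5$ never occurs.
\end{itemize}

We do not optimize constants, and the exponent in the running time that we certify is much larger than the one in~\cite{LL15}. On the other hand, the argument extends directly to weighted independent sets (Section~\ref{sec:weighted}).

\subsection*{Related work}

The recursion is due to Weitz~\cite{Weitz06}. Charging a vertex more when its degree is large is the idea of computationally efficient correlation decay, introduced by Li, Lu and Yin~\cite{LLY12} and used in~\cite{LL15}. The logarithm of our budget is an unrounded form of their $M$-based depth.

The closest later work is by Chen, Liu and Yin~\cite{CLY23}. They showed that the uniqueness threshold of the hard-core model is unchanged when the degree bound is imposed on one side only, and they gave fast randomized samplers below it. Their proof of contraction tracks the fixed points of the two-layer recursion through implicit function theorems. Thus the threshold in Section~\ref{sec:weighted} is theirs, and our contribution there is a short route to a deterministic algorithm. The principle that a fixed point governs the worst decay rate also appears in~\cite{LLY13,SSSY17}.

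Other algorithms for unbounded degrees assume a bounded connective constant~\cite{SSSY17}, or a fugacity that is subcritical for the maximum degree of the whole graph~\cite{YZ26}. Neither assumption holds here. For unrestricted \#BIS, Liu and Yin~\cite{LY26} recently gave a randomized algorithm running in time $\exp(\widetilde O(n^{1/3}))$ at fixed accuracy. Our proof does not rely on any of the results cited above.

\section{Preliminary}

Let $Z(G)$ be the number of independent sets of a graph $G$. We write $G-S$ for the graph obtained by deleting a vertex set $S$, and $N[x]$ for the set consisting of a vertex $x$ and its neighbors. For a bipartite graph $G=(U\uplus V,E)$, let $\Delta_U$ and $\Delta_V$ be the maximum degrees on the two sides. An FPTAS is a deterministic algorithm that, given an $n$-vertex graph $G$ and $\eps\in(0,1)$, outputs a number within a factor $1\pm\eps$ of $Z(G)$ in time polynomial in $n$ and $1/\eps$.

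We use the functions
\[
f(t)=\ln(1+e^{-t}),\qquad q(t)=\frac{1}{1+e^{t}},\qquad g(t)=\frac{f(t)}{q(t)}.
\]
They are positive, and they satisfy $f'=-q$ and $q'=-q(1-q)$.

\section{The Algorithm}

\begin{theorem}[Liu and Lu]\label{thm:main}
The number of independent sets of a bipartite graph $G=(U\uplus V,E)$ with $\min\{\Delta_U,\Delta_V\}\le5$ admits an FPTAS.
\end{theorem}

We name the sides so that $\Delta_U\le5$, and we put $n=\abs{U}+\abs{V}$.

\subsection{Counting from Log-Ratios}

For a vertex $x$ on either side, define
\[
X(G,x)=\ln\frac{Z(G)}{Z(G-x)}.
\]
Write $V=\{v_1,\dots,v_m\}$ and $H_k=G-\{v_1,\dots,v_{k-1}\}$. The graph $G-V$ has no edges, so telescoping gives
\begin{equation}\label{eq:telescope}
\ln Z(G)=\abs{U}\ln2+\sum_{k=1}^m X(H_k,v_k).
\end{equation}
Our task is therefore to estimate $X$ with small additive error.

\subsection{The Tree Recursion}

\begin{lemma}\label{lem:rec}
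Let $y_1,\dots,y_d$ be the neighbors of $x$ in $G$, and let $G_i=G-\{x,y_1,\dots,y_{i-1}\}$. Then
\[
X(G,x)=f\Bigl(\sum_{i=1}^d X(G_i,y_i)\Bigr).
\]
\end{lemma}

\begin{proof}
The sum telescopes to $\ln\bigl(Z(G-x)/Z(G-N[x])\bigr)$, and $Z(G)=Z(G-x)+Z(G-N[x])$.
\end{proof}

\subsection{Computation Tree with a Shared Budget}

Fix an order of the vertices, and always list neighbors in this order. For a budget $B>0$, and in the notation of Lemma~\ref{lem:rec}, define the estimate
\[
X_B(G,x)=
\begin{cases}
f(0) & \text{if $B<1$ or $d=0$},\\[2pt]
f\bigl(\sum_{i=1}^d X_{B/d}(G_i,y_i)\bigr) & \text{otherwise}.
\end{cases}
\]

The budgets at any one depth of the recursion sum to at most $B$, so at most $B$ calls at that depth have children. The depth and the number of children of a call are both less than $n$. Hence there are at most $1+n^2B$ calls. The numbers $e^{X_B}$ are rational and can be computed exactly from
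\[
e^{X_B(G,x)}=1+\prod_{i=1}^d e^{-X_{B/d}(G_i,y_i)},
\]
and their bit length is at most linear in the number of calls.

Both $X$ and $X_B$ are values of the decreasing function $f$ at nonnegative arguments, so they lie in $(0,\ln2]$. When $x$ has degree at most $4$, the argument is at most $4\ln2$. Since $f(4\ln2)=\ln\frac{17}{16}\ge\frac1{17}$, we obtain
\begin{equation}\label{eq:range}
\tfrac1{17}\le X(G,x)\le1\quad\text{and}\quad \tfrac1{17}\le X_B(G,x)\le 1\qquad\text{if }\deg_G(x)\le4 .
\end{equation}

The accuracy of the estimate is given by the next lemma, which we prove in Section~\ref{sec:analysis}.

\begin{lemma}[Correlation Decay]\label{lem:decay}
There is an absolute constant $\gamma>0$, with $1/\gamma$ an integer, such that the following holds. If $G$ is bipartite with $\Delta_U\le5$, and $u\in U$ has degree at most $4$, then for all $B>0$,
\[
\abs{\ln X_B(G,u)-\ln X(G,u)}\le3\,(4/B)^{\gamma}.
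\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $B=4n\lceil 6n^2/\eps\rceil^{1/\gamma}$, and output
\[
\hat Z=2^{\abs U}\prod_{k=1}^m e^{X_B(H_k,v_k)}.
\]
This takes polynomial time. Each child of the call at $v_k$ has budget at least $B/n$. Its vertex lies in $U$ and has lost the neighbor $v_k$, so it has degree at most $4$. We have $\abs{z-z'}\le\abs{\ln z-\ln z'}$ for $z,z'\in(0,1]$, so by Lemma~\ref{lem:decay} each child has additive error at most $3(4n/B)^\gamma\le\eps/(2n^2)$. There are $\abs E\le n^2$ such children in all, and $\abs{f'}\le1$. By~\eqref{eq:telescope} and Lemma~\ref{lem:rec}, $\abs{\ln\hat Z-\ln Z(G)}\le\eps/2$. Therefore $\hat Z$ is within a factor $1\pm\eps$ of $Z(G)$.
\end{proof}

\section{Analysis and Correlation Decay}\label{sec:analysis}

Section~\ref{sec:induction} reduces Lemma~\ref{lem:decay} to an inequality about $f$, and Section~\ref{sec:rate} proves that inequality.

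\subsection{Decay across Two Layers}\label{sec:induction}

A sum of positive terms has relative error no larger than the worst of its terms, however many terms there are. What we must control is the effect of the map $(t_1,\dots,t_d)\mapsto f\bigl(\sum_i f(t_i)\bigr)$ on relative errors. The following claim says that this map contracts them.

\begin{claim}\label{claim:rate}
There is an absolute constant $\delta>0$ such that, for all $d\le4$ and $t_1,\dots,t_d\ge0$,
\[
\sum_{i=1}^d t_i\,q(t_i)\le g(s)-\delta,\qquad\text{where } s=\sum_{i=1}^d f(t_i).
\]
\end{claim}

The slack $\delta$ will pay for the division of the budget.

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Let $1/\gamma$ be a positive integer with $544\gamma\le\delta$, and put $\eta=3(4/B)^\gamma$. We use induction on the number of vertices of $G$. If $u$ is isolated, there is no error. If $B<4$, then by~\eqref{eq:range} the error is at most $\ln17<3<\eta$. So assume that $B\ge4$ and that $u$ has neighbors $y_1,\dots,y_d$ with $1\le d\le4$.

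Let $w_i$ be the degree of $y_i$ in $G_i$, and let $(G_{ij},u_{ij})$, for $1\le j\le w_i$, be the children of $(G_i,y_i)$ in the recursion. Since $B/d\ge1$, two steps of the recursion give
\[
X(G,u)=f\Bigl(\sum_i f(t_i)\Bigr),\qquad X_B(G,u)=f\Bigl(\sum_i f(\hat t_i)\Bigr),
\]
where
\[
t_i=\sum_{j=1}^{w_i}X(G_{ij},u_{ij}),\qquad \hat t_i=\sum_{j=1}^{w_i}X_{B/(dw_i)}(G_{ij},u_{ij}).
\]
Each $u_{ij}$ lies in $U$ and has lost the neighbor $y_i$, so it has degree at most $4$ in $G_{ij}$. By~\eqref{eq:range}, both $t_i$ and $\hat t_i$ are at least $w_i/17$. By the induction hypothesis, corresponding terms of $t_i$ and $\hat t_i$ agree within a factor $\exp((4w_i)^\gamma\eta)$, and hence so do the sums. Thus $\hat t_i=t_ie^{\eta_i}$, where by Bernoulli's inequality
\[
\abs{\eta_i}\le(4w_i)^\gamma\eta\le(1+4\gamma w_i)\,\eta .
\]
(If $w_i=0$, both sums vanish and we take $\eta_i=0$.)

Apply the mean value theorem to $\theta\mapsto\ln f\bigl(\sum_i f(t_ie^{\theta\eta_i})\bigr)$ on $[0,1]$. It gives numbers $z_i$ between $t_i$ and $\hat t_i$ such that, with $s=\sum_i f(z_i)$,
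\[
\ln X_B(G,u)-\ln X(G,u)=\frac1{g(s)}\sum_{i=1}^d z_i\,q(z_i)\,\eta_i .
\]
Now $w_i\le17z_i$, and $z^2q(z)\le z^2e^{-z}\le2$ for $z\ge0$. Together with Claim~\ref{claim:rate}, these bounds give
\[
\sum_{i=1}^d z_i\,q(z_i)\abs{\eta_i}
\le\eta\sum_{i=1}^d\bigl(z_i\,q(z_i)+68\gamma\,z_i^2q(z_i)\bigr)
\le\eta\,\bigl(g(s)-\delta+544\gamma\bigr)
\le\eta\,g(s).
\]
So the error is at most $\eta$.
\end{proof}

\subsection{Choice of the Multiplier}\label{sec:rate}

The two sides of Claim~\ref{claim:rate} are linked only by the constraint $s=\sum_i f(t_i)$. We separate them by adding a multiple of this constraint, with the multiplier read off from a fixed point of $g$.

\begin{proof}[Proof of Claim~\ref{claim:rate}]
Since $4^4>3^5$, we have $g(\ln3)=4\ln\frac43>\ln3$. Also $g(t)\le1+e^{-t}$, so $g(t)<t$ for large $t$. Hence $g(\tau)=\tau$ for some $\tau>\ln3$, and then
\[
f(\tau)=\tau q(\tau),\qquad q(\tau)<\tfrac14 .
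\]
Put $c=\tau(1-q(\tau))$, and define
\[
\psi(t)=t\,q(t)+(1-c)f(t),\qquad \chi(t)=g(t)+(1-c)\,t .
\]
From $f'=-q$ and $q'=-q(1-q)$ we get
\[
\psi'(t)=q(t)\,\bigl[c-t(1-q(t))\bigr],\qquad \chi'(t)=g(t)(1-q(t))-c .
\]
Both derivatives vanish at $\tau$. The function $t(1-q(t))$ is increasing for $t\ge0$. The function $g(t)(1-q(t))$ equals $\ln(1+r)/r$ with $r=e^{-t}$, so it is also increasing in $t$, and it is less than $1$. Consequently $c<1$, and on $[0,\infty)$ the point $\tau$ \emph{maximizes} $\psi$ and \emph{minimizes} $\chi$. The extreme values are
\[
\chi(\tau)=(2-c)\,\tau>0,\qquad \psi(\tau)=(2-c)\,\tau q(\tau)=q(\tau)\,\chi(\tau).
\]
Because $s=\sum_i f(t_i)$, the terms containing $1-c$ cancel in the first equality below, and we obtain
\[
\sum_{i=1}^d t_i\,q(t_i)-g(s)=\sum_{i=1}^d\psi(t_i)-\chi(s)\le\bigl(4q(\tau)-1\bigr)\chi(\tau).
\]
The claim follows with $\delta=(1-4q(\tau))\chi(\tau)>0$.
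\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Weighted Independent Sets}\label{sec:weighted}

The inequality $4^4>3^5$ says exactly that $1<\lambda_c(5)$, where $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^{\Delta}$ is the uniqueness threshold. This is why the argument holds in the following generality.

\begin{theorem}
Fix an integer $\Delta\ge3$ and a rational $\lambda$ with $0<\lambda<\lambda_c(\Delta)$. On bipartite graphs with $\min\{\Delta_U,\Delta_V\}\le\Delta$, there is an FPTAS for $Z(G)=\sum_I\lambda^{\abs I}$, where $I$ ranges over the independent sets of $G$.
\end{theorem}

\begin{proof}
Put $D=\Delta-1$, and redefine $f(t)=\ln(1+\lambda e^{-t})$, $q(t)=\lambda/(\lambda+e^t)$ and $g=f/q$. The identities $f'=-q$ and $q'=-q(1-q)$ still hold. So does Lemma~\ref{lem:rec}, because $Z(G)=Z(G-x)+\lambda Z(G-N[x])$. The definition of $X_B$ and the bound on the number of calls are unchanged, and $e^{X_B}$ is still rational with polynomial bit length.

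In Claim~\ref{claim:rate}, replace $4$ by $D$ and $\ln3$ by $t_0=\ln((D-1)\lambda)$. Then $q(t_0)=1/D$, and the inequality $g(t_0)=D\ln\frac D{D-1}>t_0$ is equivalent to $\lambda<\lambda_c(\Delta)$. Since $0<g(t)\le1+\lambda e^{-t}$, there is a positive fixed point $\tau>t_0$ of $g$, and $q(\tau)<1/D$. The rest of that proof is the same, with $r=\lambda e^{-t}$.

For degrees at most $D$, the interval in~\eqref{eq:range} becomes $[a,A]$, where $A=f(0)$ and $a=f(DA)$. The induction in Section~\ref{sec:induction} now uses $w_i\le z_i/a$ and $z^2q(z)\le2\lambda$. It gives the bound $\ln(A/a)\,(D/B)^\gamma$ whenever $\gamma\le1$ and $2\lambda D^2\gamma/a\le\delta$.

Finally, replace $\ln2$ by $\ln(1+\lambda)$ in~\eqref{eq:telescope} and $2^{\abs U}$ by $(1+\lambda)^{\abs U}$ in $\hat Z$. Since $\abs{z-z'}\le A\abs{\ln z-\ln z'}$ on $(0,A]$, the error in $\ln\hat Z$ is at most $A\ln(A/a)\,n^2(Dn/B)^\gamma$. This is at most $\eps/2$ for some $B$ polynomial in $n/\eps$.
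\end{proof}

\end{document}
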